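\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LAut}{LAut}

\begin{document}
\title[Local automorphisms: a short proof]{Local automorphisms of finitary incidence algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $FI(P)$ be the finitary incidence algebra of a poset $P$ over an indecomposable commutative ring $R$. Courtemanche, Dugas and Herden proved that a local automorphism of $FI(P)$ is an automorphism if $|P|$ lies below a certain cardinal $\mu_R$, and also if it is surjective and $|R|\ge 3$. We give a short, self-contained proof of their theorem. Khripchenko's description of the automorphisms of $FI(P)$, on which the original proof rests, is not assumed and comes out as a by-product.
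\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be an algebra over a commutative ring $R$. An $R$-linear map $\eta:A\to A$ is an \emph{$n$-local automorphism} if on any $n$ elements it agrees with some $R$-algebra automorphism of $A$. For $n=1$ one speaks of a \emph{local automorphism}. These maps form a monoid $\LAut(A)$ containing the automorphism group $\Aut(A)$, and one asks when the two coincide. In 1990, Larson and Sourour \cite{LS} studied this question for the bounded operators on a Banach space, and Crist \cite{C} later took it up for finite-dimensional CSL algebras.

Throughout, $R$ is \emph{indecomposable}: it has exactly two idempotents, $0$ and $1$. In 2009, Khripchenko and Novikov \cite{KN} attached to an arbitrary poset $P$ its finitary incidence algebra $FI(P)$. In 2010, Khripchenko \cite{Kh} determined the automorphisms of $FI(P)$, extending work of Stanley \cite{St}. The local automorphisms were treated in 2017 by Courtemanche, Dugas and Herden \cite{CDH}. Related later work concerns local derivations \cite{Kh2} and invertibility preservers \cite{GK2} of $FI(P)$.

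Let $\mu_R$ be the least cardinal that carries a non-principal $|R|^+$-complete ultrafilter or, equivalently, a nontrivial $|R|^+$-additive $\{0,1\}$-valued measure. Put $\mu_R=\infty$ if there is no such cardinal. Thus $\mu_R=\aleph_0$ for finite $R$, while for infinite $R$ we have $\mu_R=\infty$ unless measurable cardinals exist, cf.\ \cite[Chapter~10]{Jech}. We will prove the main theorem of \cite{CDH}:

\begin{mtheorem}[Courtemanche, Dugas, Herden]\label{thm:main}
Let $P$ be a poset and $R$ an indecomposable commutative ring.
\begin{itemize}
\item[(a)] For $|P|<\mu_R$, every local automorphism of $FI(P)$ is an automorphism.
\item[(b)] For $|P|\ge\mu_R$ this can fail. If $P$ is ordered by equality, then $FI(P)$ has a non-surjective unital endomorphism that is an $n$-local automorphism for every $n$.
\item[(c)] For $|R|\ge3$, every surjective local automorphism of $FI(P)$ is an automorphism.
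\end{itemize}
\end{mtheorem}

Parts (a) and (c) follow from one criterion, which puts no restriction on $|R|$ or $|P|$.

\begin{itemize}
\item[] {\bf Theorem \ref{thm:criterion}.}
\emph{A local automorphism of $FI(P)$ that rearranges the diagonal entries of all elements by one fixed permutation is an automorphism.}
\end{itemize}

The only earlier proof of Theorem \ref{thm:main} known to us is the original one. We keep its outline, which is to split off an order automorphism, an inner automorphism and a Schur multiplication, and to show that the identity remains. Most of the work needed there is removed by the following four observations. Statement numbers in \cite{CDH} refer to the arXiv version of April 2017.

\begin{itemize}
\item[(1)] The permutation maps down-sets to down-sets and chains to chains, so it is an order automorphism. The separate arguments for $|R|\ge3$ and $|R|=2$ in \cite[4.9, 4.10]{CDH} are not needed.
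\item[(2)] The images of \emph{any} two orthogonal idempotents commute, and are then orthogonal because of their diagonals. This replaces the analysis of supports of idempotents and the chain--antichain argument in \cite[4.12--4.18]{CDH}.
\item[(3)] A two-colouring of a forest shows that the conjugating series is finitary. This replaces the case distinction and the recursion in \cite[4.19]{CDH}.
\item[(4)] Whether the remaining map changes the $(x,y)$-entry of an element $a$ can be tested with the single relation $e_x\,a\,FI(P)\,e_y=0$. This replaces the study of diagonal elements and of interval ideals in \cite[4.23--4.26]{CDH}.
\end{itemize}

Because of (4), all we need to know about automorphisms is their effect on the diagonal, which is elementary. In particular we do not use the structure theorem of \cite{Kh}. Section \ref{sec:fi} proves the facts we need about $FI(P)$. Section \ref{sec:prod} contains the ultrafilter arguments and part (b), and Section \ref{sec:local} proves (a) and (c). Borrowed ideas are credited where they occur.

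\section{Finitary incidence algebras}\label{sec:fi}

\begin{definition}[Khripchenko, Novikov \cite{KN}]
A formal sum $a=\sum_{x\le y}a_{xy}e_{xy}$ with entries $a_{xy}\in R$ is \emph{finitary} if each interval $[u,v]$ of $P$ contains only finitely many pairs $x<y$ with $a_{xy}\ne0$. The finitary sums form the $R$-algebra $FI(P)$, with product
\[
(ab)_{xy}=\sum_{x\le t\le y}a_{xt}b_{ty}.
\]
\end{definition}

From here on $A=FI(P)$. We write $a_x=a_{xx}$, $e_x=e_{xx}$ and $e_X=\sum_{x\in X}e_x$ for $X\subseteq P$, so that $e_P=1$. The product $e_xae_y$ equals $a_{xy}e_{xy}$ if $x\le y$, and $0$ otherwise. The \emph{diagonal} of $a$ is $\bar a=\sum_x a_xe_x$. The map $a\mapsto\bar a$ is a homomorphism onto the commutative subalgebra $\Pi=\prod_{x\in P}Re_x$, and we denote its kernel by $Z$.

Every element $1-z$ with $z\in Z$ is a unit. Indeed, if $z$ has $n$ nonzero entries within an interval, then $z^k$ vanishes on that interval for $k>n$. So $\sum_{k\ge0}z^k$ is a well-defined finitary sum, and it inverts $1-z$.

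Three kinds of automorphisms of $A$ will occur.
\begin{itemize}
\item An order automorphism $\rho$ of $P$ gives $\widehat\rho(a)=\sum a_{xy}e_{\rho(x)\rho(y)}$.
\item A unit $\beta\in A$ gives the inner automorphism $\psi_\beta(a)=\beta^{-1}a\beta$.
\item Units $\sigma_{xy}\in R$ satisfying $\sigma_{xy}\sigma_{yz}=\sigma_{xz}$ for $x\le y\le z$ give the \emph{Schur multiplication} $M_\sigma(a)=\sum\sigma_{xy}a_{xy}e_{xy}$.
\end{itemize}

The next two lemmas and their proofs are standard, cf.\ \cite{Kh,KN}.

\begin{lemma}\label{lem:conj}
Every idempotent $p\in A$ is conjugate to $\bar p$. In particular, $0$ is the only idempotent in $Z$.
\end{lemma}

\begin{proof}
The element $w=p\bar p+(1-p)(1-\bar p)$ has diagonal $1$, so it is a unit, and $pw=p\bar p=w\bar p$.
\end{proof}

\begin{lemma}\label{lem:aut}
For each $\varphi\in\Aut(A)$ there is an order automorphism $\rho$ of $P$ with $\varphi(a)_{\rho(x)}=a_x$ for all $a\in A$ and $x\in P$.
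\end{lemma}

\begin{proof}
As $R$ is indecomposable, the idempotents of $\Pi$ are the $e_X$. Since $e_xAe_x\cong R$, the idempotent $e_X$ is primitive in $A$ exactly when $|X|=1$. Conjugate elements have equal diagonals, so by Lemma \ref{lem:conj} each conjugacy class of primitive idempotents contains exactly one $e_x$. Hence there is a permutation $\rho$ of $P$ such that $\varphi(e_x)$ is conjugate to $e_{\rho(x)}$. It is an order automorphism, because
\[
x\le y\iff e_xAe_y\ne0\iff\varphi(e_x)A\varphi(e_y)\ne0\iff e_{\rho(x)}Ae_{\rho(y)}\ne0.
\]
Finally, apply $\varphi$ to $e_xae_x=a_xe_x$ and compare the diagonal entries at $\rho(x)$.
\end{proof}

Consequently, if $\eta\in\LAut(A)$, then for every $a\in A$ there is an order automorphism $\rho_a$ of $P$ with
\begin{equation}\label{eq:local}
\eta(a)_{\rho_a(x)}=a_x\quad\text{for all }x\in P.
\end{equation}
It is also clear that $\eta$ maps idempotents to idempotents.

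\section{Local automorphisms of cartesian products}\label{sec:prod}

We view the elements of $\Pi$ as functions $P\to R$. Recall that an ultrafilter $\mathcal U$ on $P$ is $|R|^+$-complete exactly when it contains a block of every partition of $P$ into at most $|R|$ blocks. In other words, every $d\in\Pi$ is constant on some member of $\mathcal U$. We denote this constant by $\lim_{\mathcal U}d$. As $\mathcal U$ is closed under finite intersections, $\lim_{\mathcal U}:\Pi\to R$ is a unital $R$-algebra homomorphism.

\subsection{Coordinates of local automorphisms}

By \eqref{eq:local}, each diagonal entry of $\eta(d)$ is one of the values of $d$. The following variant of \cite[3.20]{CDH} describes the linear functionals with this property. The test for disjoint sets in its proof comes from there. Over fields, the device of adding the idempotent of a level set appears in \cite[Section~2]{GK2}.

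\begin{lemma}\label{lem:ultra}
Let $|R|\ge3$, and let $\gamma:\Pi\to R$ be $R$-linear with $\gamma(d)\in\{d_x:x\in P\}$ for all $d\in\Pi$. Then $\gamma=\lim_{\mathcal U}$ for an $|R|^+$-complete ultrafilter $\mathcal U$ on $P$.
\end{lemma}

\begin{proof}
We have $\gamma(e_X)\in\{0,1\}$ and $\gamma(e_P)=1$. Put $\mathcal U=\{X\subseteq P:\gamma(e_X)=1\}$, and pick $r\in R\setminus\{0,-1\}$. No two sets $X,Y\in\mathcal U$ are disjoint, since $\gamma(e_X+re_Y)=1+r\notin\{0,1,r\}$. By linearity, then, a union of two disjoint sets lies in $\mathcal U$ if and only if exactly one of them does. So $\mathcal U$ is an ultrafilter.

Given $d\in\Pi$, let $X=\{x:d_x=\gamma(d)\}$. The function $d+e_X$ omits the value $\gamma(d)$. Hence $\gamma(d+e_X)\ne\gamma(d)$, that is, $X\in\mathcal U$. This shows both that $\mathcal U$ is $|R|^+$-complete and that $\gamma=\lim_{\mathcal U}$.
\end{proof}

\subsection{Non-surjective local automorphisms}

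If $P$ is ordered by equality, then $FI(P)=\Pi$. The example below is essentially that of \cite[3.13, 3.22]{CDH}.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Since $|P|\ge\mu_R$, the set $P$ is infinite and carries a non-principal $|R|^+$-complete ultrafilter $\mathcal U$, obtained by pushing one forward along an injection $\mu_R\to P$. Let $P^*$ be $P$ together with a new point $*$, and extend each $d\in\Pi$ to a function $d^*$ on $P^*$ with value $\lim_{\mathcal U}d$ at $*$. Fix a bijection $\tau:P\to P^*$. Then $\eta(d)=d^*\circ\tau$ defines a unital endomorphism of $\Pi$. Its image misses $e_{\tau^{-1}(*)}$, because $d^*$ vanishes at $*$ whenever it vanishes on $P$.

Let $F\subseteq\Pi$ be finite. The set $Y=\{x:d_x=\lim_{\mathcal U}d\text{ for all }d\in F\}$ lies in $\mathcal U$ and so is infinite. Choose a bijection $\pi:P^*\to P$ that maps $Y\cup\{*\}$ onto $Y$ and fixes all other points. Then $d^*=d\circ\pi$ for $d\in F$. Thus $\eta$ agrees on $F$ with the automorphism $d\mapsto d\circ\pi\circ\tau$ of $\Pi$.
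\end{proof}

\section{Local automorphisms of finitary incidence algebras}\label{sec:local}

Parts (a) and (c) of Theorem \ref{thm:main} are immediate from the next two statements.

\begin{theorem}\label{thm:criterion}
Let $\eta\in\LAut(A)$, and let $\rho$ be a permutation of $P$ with
\begin{equation}\label{eq:perm}
\eta(a)_{\rho(x)}=a_x\quad\text{for all }a\in A\text{ and }x\in P.
\end{equation}
Then $\rho$ is an order automorphism, and $\eta=\widehat\rho\circ\psi_\beta\circ M_\sigma$ for suitable $\beta$ and $\sigma$. In particular, $\eta\in\Aut(A)$.
\end{theorem}

\begin{proposition}\label{prop:perm}
Let $\eta\in\LAut(A)$. A permutation $\rho$ satisfying \eqref{eq:perm} exists under either of the following hypotheses:
\begin{itemize}
\item[(i)] $|P|<\mu_R$;
\item[(ii)] $|R|\ge3$ and $e_y\in\eta(A)+Z$ for all $y\in P$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:local}, we have $\eta(a)\in Z$ if and only if $a\in Z$, and $\eta(e_x)\in e_{\rho(x)}+Z$ for some map $\rho:P\to P$. This map is injective, as $\eta(e_x-e_y)\notin Z$ for $x\ne y$. If $P$ is finite, then $\rho$ is a permutation and \eqref{eq:perm} follows by linearity.

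If $P$ is infinite, then either hypothesis gives $|R|\ge3$. Fix $y\in P$. By \eqref{eq:local} and Lemma \ref{lem:ultra}, there is an $|R|^+$-complete ultrafilter $\mathcal U$ with
\[
\eta(a)_y=\eta(\bar a)_y=\lim\nolimits_{\mathcal U}\bar a\quad\text{for all }a\in A.
\]
This ultrafilter is principal. Under (i), that is the definition of $\mu_R$. Under (ii), choose $a$ with $\eta(a)\in e_y+Z$. Then $\bar a=e_x$ for some $x$ by \eqref{eq:local}, and $\lim_{\mathcal U}e_x=1$ means $\{x\}\in\mathcal U$. So in both cases there is an $x$ with $\eta(a)_y=a_x$ for all $a\in A$. Taking $a=e_x$ gives $y=\rho(x)$. Hence $\rho$ is bijective and \eqref{eq:perm} holds.
\end{proof}

We now prove Theorem \ref{thm:criterion}. Each of the first three steps composes $\eta$ with an automorphism, so $\eta$ remains a local automorphism throughout.

\subsection{Step 1: Removing $\widehat\rho$}

\begin{lemma}
The permutation $\rho$ in \eqref{eq:perm} is an order automorphism.
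\end{lemma}

\begin{proof}
Comparing \eqref{eq:local} and \eqref{eq:perm} for $a=e_X$ gives $\rho(X)=\rho_{e_X}(X)$ for every $X\subseteq P$. Hence $\rho$ maps down-sets to down-sets and chains to chains. If $\rho(x)\le\rho(y)$, then $\rho(x)$ lies in the down-set $\rho(\{t:t\le y\})$, so $x\le y$. Conversely, if $x<y$, then $\rho(x)$ and $\rho(y)$ are comparable, and $\rho(y)\le\rho(x)$ is excluded by what we have just shown.
\end{proof}

After replacing $\eta$ by $\widehat\rho^{\,-1}\circ\eta$, we have
\begin{equation}\label{eq:N1}
\eta(a)-a\in Z\quad\text{for all }a\in A.
\end{equation}
Inner automorphisms and Schur multiplications do not change diagonals, so \eqref{eq:N1} will survive the next two steps.

\subsection{Step 2: Removing $\psi_\beta$}

We combine Lemma \ref{lem:conj} with a computation familiar from the study of idempotent preservers, cf.\ \cite[Sections~2 and~5]{GK1}.

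\begin{lemma}\label{lem:orth}
A local automorphism $\eta$ satisfying \eqref{eq:N1} maps orthogonal idempotents $e,f$ to orthogonal idempotents.
\end{lemma}

\begin{proof}
The elements $p=\eta(e)$, $q=\eta(f)$ and $p+q=\eta(e+f)$ are idempotent, so $pq+qp=0$. Multiplying by $p$ on the left and on the right gives $pq=-pqp=qp$. Hence $pq$ is idempotent. It lies in $ef+Z=Z$, so it is $0$ by Lemma \ref{lem:conj}.
\end{proof}

In the next proof, the series $\beta$ and the idea of detecting its minimal entries in a single element $\eta(e_X)$ are taken from \cite[4.19]{CDH}. We obtain $X$ by colouring the graph of a fixed-point-free map, a classical device, cf.\ \cite{BE}.

\begin{lemma}
Let $\eta\in\LAut(A)$ satisfy \eqref{eq:N1}. Then there is a unit $\beta\in A$ with $\eta(e_X)=\psi_\beta(e_X)$ for all $X\subseteq P$.
\end{lemma}

\begin{proof}
Put $\beta_{xy}=\eta(e_x)_{xy}$ for $x\le y$, so that $\beta_{xx}=1$. Lemma \ref{lem:orth}, applied to $e_x$ and $e_{X\setminus\{x\}}$, gives $\eta(e_x)\eta(e_X)=(e_X)_x\,\eta(e_x)$. The $(x,y)$-entry of this equation is
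\begin{equation}\label{eq:beta}
\sum_{x\le t\le y}\beta_{xt}\,\eta(e_X)_{ty}=(e_X)_x\,\beta_{xy}.
\end{equation}
It suffices to show that $\beta$ is finitary, for then $\beta\in1+Z$ is a unit and \eqref{eq:beta} says that $\beta\eta(e_X)=e_X\beta$.

Fix an interval $[u,v]$. For $x\in[u,v]$ the set $S_x=\{y:x<y\le v,\ \beta_{xy}\ne0\}$ is finite, because $\eta(e_x)$ is finitary. So we must show that $B=\{x\in[u,v]:S_x\ne\emptyset\}$ is finite. For each $x\in B$ choose a minimal element $x'$ of $S_x$, and join $x$ to $x'$ by an edge. The resulting graph on $[u,v]$ has no cycle, since a minimal vertex of a cycle would have two larger neighbours. It is therefore bipartite: some set $X$ contains exactly one end of every edge. For this $X$, for $x\in B$ and for $y=x'$, only $t=x$ and $t=x'$ contribute to \eqref{eq:beta}. We get
\[
\eta(e_X)_{xx'}=\bigl((e_X)_x-(e_X)_{x'}\bigr)\beta_{xx'}=\pm\beta_{xx'}\ne0\quad\text{for all }x\in B.
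\]
As $\eta(e_X)$ is finitary, $B$ is finite.
\end{proof}

After replacing $\eta$ by $\psi_\beta^{-1}\circ\eta$, we also have
\begin{equation}\label{eq:N2}
\eta(e_X)=e_X\quad\text{for all }X\subseteq P.
\end{equation}

\subsection{Step 3: Removing $M_\sigma$}

Apart from the use of Lemma \ref{lem:orth}, this step follows \cite[4.21]{CDH}.

\begin{lemma}
Let $\eta\in\LAut(A)$ satisfy \eqref{eq:N1} and \eqref{eq:N2}. Then $\eta$ agrees on all the $e_{xy}$ with a Schur multiplication $M_\sigma$.
\end{lemma}

\begin{proof}
Put $\sigma_{xx}=1$ for all $x$. For $x<y$, the idempotents $e_x+e_{xy}$ and $e_{P\setminus\{x,y\}}$ are orthogonal. By Lemma \ref{lem:orth} and \eqref{eq:N2}, the latter annihilates $\eta(e_{xy})$ on both sides. As $\eta(e_{xy})\in Z$, it follows that $\eta(e_{xy})=\sigma_{xy}e_{xy}$ for some $\sigma_{xy}\in R$. If $\varphi\in\Aut(A)$ agrees with $\eta$ at $e_{xy}$, then $e_{xy}=\sigma_{xy}\varphi^{-1}(e_{xy})$, so $\sigma_{xy}$ is a unit.

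For $x<y<z$, the idempotent $e_y+e_{xy}+e_{yz}+e_{xz}$ is mapped to the idempotent $e_y+\sigma_{xy}e_{xy}+\sigma_{yz}e_{yz}+\sigma_{xz}e_{xz}$. Squaring the latter gives $\sigma_{xy}\sigma_{yz}=\sigma_{xz}$.
\end{proof}

After replacing $\eta$ by $M_\sigma^{-1}\circ\eta$, we may assume that $\eta$ fixes every $e_X$ and every $e_{xy}$.

\subsection{Step 4: Conclusion}

The following lemma completes the proof of Theorem \ref{thm:criterion}, and with it that of Theorem \ref{thm:main}. Its proof modifies an element before invoking the local property. Finitely many entries are deleted, as Khrypchenko does for local derivations \cite[Lemma~2.1]{Kh2}. The choice of an extremal entry and the control of the zeros on the diagonal are adapted from \cite[4.23, 4.25]{CDH}.

\begin{lemma}
Let $\eta\in\LAut(A)$ satisfy \eqref{eq:N1} and fix every $e_X$ and every $e_{xy}$. Then $\eta$ is the identity.
\end{lemma}

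\begin{proof}
Suppose that $j=\eta(a)-a\in Z$ is nonzero for some $a$, say $j_{uy}\ne0$. Let $x$ be maximal among the finitely many $t\in[u,y]$ with $j_{ty}\ne0$. Then $x<y$ and
\begin{equation}\label{eq:j}
j_{xy}\ne0,\qquad j_{ty}=0\quad\text{for }x<t\le y.
\end{equation}
Adding multiples of the elements $e_X$ and $e_{st}$ to $a$ does not change $j$. We first add $e_X$ for $X=\{t:a_t=0\}$, which makes every diagonal entry nonzero. We then delete the diagonal entries at $x$ and $y$, and the finitely many nonzero off-diagonal entries within $[x,y]$. So we may assume that
\begin{equation}\label{eq:a}
\{t:a_t=0\}=\{x,y\},\qquad a_{st}=0\quad\text{for }x\le s<t\le y.
\end{equation}

Now choose $\varphi\in\Aut(A)$ with $\varphi(a)=\eta(a)=a+j$. Since $a$ and $a+j$ have the same diagonal, the order automorphism attached to $\varphi$ by Lemma \ref{lem:aut} preserves the zero set $\{x,y\}$. As $x<y$, it fixes both points. Hence $p=\varphi(e_x)$ and $q=\varphi(e_y)$ satisfy $p_{xx}=q_{yy}=1$.

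By \eqref{eq:a} we have $a_{xt}=0$ for all $t\in[x,y]$, so $e_xaAe_y=0$. Applying $\varphi$ gives $p(a+j)Aq=0$. In particular, by \eqref{eq:j} and \eqref{eq:a},
\[
0=\bigl(p(a+j)e_yq\bigr)_{xy}=\sum_{x\le t\le y}p_{xt}\,(a_{ty}+j_{ty})\,q_{yy}=j_{xy},
\]
a contradiction.
\end{proof}

\begin{remark}
By Lemma \ref{lem:aut}, every automorphism of $FI(P)$ satisfies \eqref{eq:perm}. Theorem \ref{thm:criterion} therefore also recovers Khripchenko's decomposition \cite{Kh} of the $R$-algebra automorphisms of $FI(P)$ into an order automorphism, an inner automorphism and a Schur multiplication.
\end{remark}

\end{document}
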